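\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,geometry,url}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\Nb}{\overline{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Short proofs of ergodicity and averaging for a piecewise deterministic prey-predator model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Costa's model of a community in which a finite random number of prey feeds a continuous density of predators. Its exponential ergodicity is known to require a persistence assumption, which the original statement omits. We give a short self-contained proof under the necessary and sufficient condition that the invasion rate of the predators is positive. The proof uses one explicit Lyapunov function and one family of trajectories. It recovers the original estimate for exactly the parameters for which that estimate is true. We also deduce the averaging theorem for the model from Scheff\'e's lemma, in total variation and without moment assumptions.
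\end{abstract}

\section{Introduction}
When insects feed on a stand of trees, the prey can be counted one by one, while the predators are better described by a density. Costa \cite{costa} modelled such a community by a piecewise deterministic Markov process in the sense of Davis \cite{davis}. The number of prey is a birth and death process, and the predator density solves a logistic equation whose growth rate depends on that number.

The main theorem of \cite{costa} (Theorem 2.2 there) asserts that this process is exponentially ergodic. Its proof establishes the Feller property, shows through a long case analysis that every interval can be reached, and constructs a continuous component of the transition kernel. It then applies the theory of Meyn and Tweedie \cite{mt}. Costa and Strickler \cite{erratum} later observed that the theorem is false as stated, because the predators may die out. Their correction adds an assumption and calls on the theory of stochastic persistence (see Bena\"im \cite{benaim}).

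In this paper we prove the corrected theorem from two elementary computations. The first is a minorization. We let the prey reproduce without dying and move the time of the last birth. The final predator density then sweeps a fixed interval at bounded speed, so its law dominates a multiple of Lebesgue measure. The second is a drift inequality for a function which is written down from finitely many terms of the stationary law of the prey. Harris' theorem, whose short proof we include, then concludes. We need no Feller property, irreducibility, Jacobian computation or persistence theory.

The other main result of \cite{costa} is an averaging theorem for fast predators. The formula for the density of a prey trajectory, which gives our minorization, also proves this theorem in a few lines.

Section \ref{sec:model} contains the model, the statements and the basic properties of the process. Ergodicity is proved in Sections \ref{sec:harris} to \ref{sec:conclusion}, and Section \ref{sec:ext} shows that our assumption is necessary. Section \ref{sec:av} treats averaging, and Section \ref{sec:disc} comments on the results.

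\section{Model and main results}\label{sec:model}
\subsection{The community process}
Fix $b,c,r,B,C>0$ and $d,D\ge0$. For $n\in\N^*=\{1,2,\dots\}$ and $h\ge0$, set
\[
a_n=rBn-D,\qquad h_n^*=\frac{a_n}{C}\vee0,\qquad q(n,h)=n(d+cn+Bh)\un_{n\ge2}.
\]
The process $Z=(N,H)$ lives on $E=\N^*\times\R_+$. The prey number $N$ increases by one at rate $bN_t$ and decreases by one at rate $q(N_t,H_t)$. The predator density solves
\begin{equation}\label{ode}
\frac{d}{dt}H_t=H_t(a_{N_t}-CH_t).
\end{equation}
We write $P_t$ for the semigroup. The generator is
\begin{align*}
\A f(n,h)={}&h(a_n-Ch)\,\partial_hf(n,h)+bn\bigl(f(n+1,h)-f(n,h)\bigr)\\
&+q(n,h)\bigl(f(n-1,h)-f(n,h)\bigr).
\end{align*}
Let $\phi_n(h,t)$ be the flow of \eqref{ode} when $N\equiv n$. It is smooth and increasing in $h$. As $t\to\infty$ it tends monotonically to $h_n^*$, uniformly for $h$ in compact subsets of $(0,\infty)$. We put
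\[
E_+=\N^*\times(0,\infty),\qquad E'=\N^*\times(h_1^*,\infty).
\]

Without predators, the prey form a birth and death process $\Nh$ with rates $bn$ and $q(n,0)$. Its stationary law $\mu$ is given by
\begin{equation}\label{mu}
\mu_n=\frac{\mu_1}{n}\prod_{i=2}^n\frac{b}{d+ci},\qquad\text{so that}\qquad \mu_n\,bn=\mu_{n+1}\,q(n+1,0).
\end{equation}
It has a finite mean, and the \emph{invasion rate} of the predators is
\[
\Lambda=\sum_{n\ge1}a_n\mu_n=rB\sum_{n\ge1}n\mu_n-D.
\]

\subsection{Main results}
For a signed measure $\xi$ on $E_+$ and $\theta>0$, let $\|\xi\|_\theta=\int(n+h+h^{-\theta})\,d|\xi|$. This norm dominates the total variation norm $\|\xi\|_{TV}=|\xi|(E_+)$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item If $\Lambda>0$, then $Z$ has a unique invariant probability measure $\pi$ on $E_+$, and $\pi(E')=1$. For every small enough $\theta>0$ there are $R<\infty$ and $\rho\in(0,1)$ such that, for all $z=(n,h)\in E_+$ and $t\ge0$,
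\begin{equation}\label{main}
\|P_t(z,\cdot)-\pi\|_\theta\le R\rho^t\,(n+h+h^{-\theta}).
\end{equation}
\item If $\Lambda\le0$, then $Z$ has no invariant probability measure on $E_+$. From every $z\in E_+$, almost surely, $t^{-1}\log H_t\to\Lambda$ and $t^{-1}\int_0^t\delta_{Z_s}ds\to\mu\otimes\delta_0$ weakly.
\end{enumerate}
\end{theorem}

This settles when the statement printed in \cite{costa} is valid.

\begin{cor}\label{cor}
There exist a probability measure $\pi$ on $E$, $R<\infty$ and $\rho\in(0,1)$ such that
\begin{equation}\label{printed}
\|P_t(z,\cdot)-\pi\|_{TV}\le R\rho^t(n+h/r)\qquad\text{for all }z=(n,h)\in E',\ t\ge0,
\end{equation}
if and only if $rB>D$. In that case $\pi$ is the unique invariant probability measure on $E'$.
\end{cor}

Our contribution is the proof. The need for a persistence assumption is due to \cite{erratum}, and criteria based on the sign of an invasion rate are standard for switched ecological models \cite{bl,benaim,hs}. We could consult only the opening of \cite{erratum}, so Theorem \ref{thm:main} is formulated independently of it. By (ii), no assumption weaker than $\Lambda>0$ can give ergodicity on $E_+$.

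Several ingredients come from earlier work. The function $n+h/r$ and the use of a single jump time to produce a density are taken from \cite{costa}. General minorizations for switched flows are proved in \cite{bh,blmz}. Multiplying a power of the continuous variable by a small correction, obtained from a Poisson equation for the discrete variable, is a device of Khasminskii, Zhu and Yin \cite{kzy}; see \cite{sx,ny} for countably many regimes. Here the birth and death structure gives an explicit correction with finite support, and this is what makes the unbounded rates harmless.

\medskip
For the second result, let $Z^\eps=(N^\eps,H^\eps)$ be the process obtained by multiplying the right-hand side of \eqref{ode} by $1/\eps$. Let $\Nb$ be the birth and death process with rates $bn$ and $q(n,h_n^*)$. On $[0,T]\times\R_+$ define the occupation measures $\Gamma^\eps=dt\,\delta_{H^\eps_t}(dy)$ and $\Gamma=dt\,\delta_{h^*_{\Nb_t}}(dy)$.

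\begin{theorem}\label{thm:av}
Let $T>0$ and $rB>D$. Suppose that, as $\eps\to0$, $Z_0^\eps$ converges in law to an $E_+$-valued variable $(\Nb_0,\overline H_0)$. Then the law of $(N^\eps_t)_{t\le T}$ converges in total variation to that of $(\Nb_t)_{t\le T}$, and $(N^\eps,\Gamma^\eps)$ converges in law to $(\Nb,\Gamma)$.
\end{theorem}

Theorem 4.2 of \cite{costa} gives the convergence in law when $H_0^\eps\ge h_1^*$ and the fourth moments of $Z_0^\eps$ are bounded. It is proved there by tightness, martingale problems and the method of Kurtz \cite{kurtz}.

\subsection{Construction and first properties}
As in \cite{costa}, take independent Poisson measures $Q_1,Q_2$ on $\R_+^2$ with Lebesgue intensity. An atom $(s,u)$ of $Q_1$ causes a birth if $u\le bN_{s-}$, and an atom of $Q_2$ causes a death if $u\le q(N_{s-},H_s)$. The births are dominated by those of a Yule process, and there are at most $N_0$ more deaths than births. Hence there is no explosion. The same argument applies to $\Nh$, $\Nb$ and $Z^\eps$. We now fix $z=(n,h)\in E_+$ and record three facts.

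\smallskip\noindent\textbf{Comparisons.}
Build $\Nh$ from the same Poisson measures, with $\Nh_0=n$. When $N=\Nh$, their births coincide and every death of $\Nh$ is a death of $N$. An atom changes $\Nh-N$ by at most one, so $N\le\Nh$ at all times. Next, $1/H$ solves a linear equation, which gives
\begin{equation}\label{inverse}
\frac1{H_t}=\frac1h\,e^{-\int_0^ta_{N_u}du}+C\int_0^te^{-\int_s^ta_{N_u}du}\,ds .
\end{equation}
Thus $H_t$ is a nondecreasing function of the prey path, and along any such path
\begin{equation}\label{comp}
H_t\ge\phi_1(h,t)\ge h\wedge h_1^*,\qquad\qquad H_t\le h\vee h_M^*\quad\text{if }N\le M\text{ on }[0,t].
\end{equation}
In particular the process can leave neither $E_+$ nor $E'$.

\smallskip\noindent\textbf{Dynkin's inequality.}
Let $f(t,n,h)\ge0$ be $C^1$ in $(t,h)\in\R_+\times(0,\infty)$, and suppose that $(\partial_t+\A)f\le\psi(t)$ for a continuous function $\psi\ge0$. Then
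\begin{equation}\label{dynkin}
\E_zf(t,Z_t)\le f(0,z)+\int_0^t\psi(s)\,ds .
\end{equation}
Indeed, by \eqref{comp}, the process stopped when $N$ reaches $M$ stays in a compact subset of $E_+$ during $[0,t]$. Apply Dynkin's formula to it, let $M\to\infty$ and use Fatou's lemma.

\smallskip\noindent\textbf{Density of the prey path.}
A prey path $\omega$ on $[0,T]$ is described by its successive values $n=n_0,\dots,n_j$ and its jump times $0<s_1<\dots<s_j<T$. Let $d\omega$ be counting measure on the values times Lebesgue measure on the jump times. For a function $y:[0,T]\to\R_+$, put
\begin{equation}\label{density}
p(\omega,y)=\prod_{i:\,n_i>n_{i-1}}bn_{i-1}\ \prod_{i:\,n_i<n_{i-1}}q(n_{i-1},y_{s_i})\ \exp\Bigl(-\int_0^T\bigl(b\omega_t+q(\omega_t,y_t)\bigr)dt\Bigr).
\end{equation}
Let $H^\omega$ be the solution of \eqref{ode} along $\omega$, started from $h$. Multiply the conditional densities of the successive jumps, and then the probability that no further jump occurs. This shows that under $\Pro_z$ the path $(N_t)_{t\le T}$ has density $p(\omega,H^\omega)$ with respect to $d\omega$.

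\section{Ergodic properties}
\subsection{A known result}\label{sec:harris}
We use Harris' theorem in the following form. The argument is that of Hairer and Mattingly \cite{hm}, and we reproduce it for completeness.

\begin{thmx}\label{harris}
Let $(P_t)$ be a Markov semigroup on a measurable space $X$, and let $U:X\to[1,\infty)$ be measurable. Suppose that, for some $\gamma,K,T>0$, $\alpha\in(0,1)$ and some probability measure $\nu$,
\begin{enumerate}[(a)]
\item $P_tU\le e^{-\gamma t}U+K(1-e^{-\gamma t})$ for all $t\ge0$;
\item $P_T(z,\cdot)\ge\alpha\nu$ whenever $U(z)\le4K$.
\end{enumerate}
Then there is a unique invariant probability measure $\pi$, and there are $R<\infty$ and $\rho\in(0,1)$ such that $\int U\,d|P_t(z,\cdot)-\pi|\le R\rho^tU(z)$ for all $z$ and $t$.
\end{thmx}

\begin{proof}
Put $\sigma=e^{-\gamma T}$, $\beta=\alpha/(2K)$ and $\|\xi\|=\int(1+\beta U)\,d|\xi|$. Given $x,y\in X$, let $S=U(x)+U(y)$. By (a), $P_TU(x)+P_TU(y)\le\sigma S+2K(1-\sigma)$. If $S\le4K$, we can also remove $\alpha\nu$ from both transition measures. Therefore
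\[
\|P_T(x,\cdot)-P_T(y,\cdot)\|\le
\begin{cases}
2-\alpha+\sigma\beta S&\text{if }S\le4K,\\
2+\frac{1+\sigma}{2}\beta S&\text{if }S>4K.
\end{cases}
\]
Since $\beta S>2\alpha$ in the second case, both bounds are at most $\rho_0(2+\beta S)$, for some $\rho_0\in(0,1)$ depending only on $\alpha$ and $\sigma$. If $\xi\ne0$ has total mass zero, integrating against $\xi^+(dx)\xi^-(dy)/\xi^+(X)$ gives $\|\xi P_T\|\le\rho_0\|\xi\|$.

So $P_T$ is a contraction of the complete space of probability measures that integrate $U$. Let $\pi$ be its fixed point. Each $\pi P_s$ is also a fixed point, hence equals $\pi$. For $t=jT+s$ with $0\le s<T$,
\[
\|P_t(z,\cdot)-\pi\|\le\rho_0^{\,j}\|P_s(z,\cdot)-\pi\|\le\rho_0^{\,j}\bigl(2+\beta(U(z)+K+\pi(U))\bigr).
\]
This is the stated bound. By dominated convergence, every invariant probability measure equals $\pi$.
\end{proof}

\subsection{Minorization}
The next result holds for all values of the parameters. We write $|A|$ for Lebesgue measure.

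\begin{prop}\label{prop:min}
For every $M\in\N^*$ there are $T>0$, $\alpha\in(0,1)$ and a probability measure $\nu$ on $E'$ such that $P_T(z,\cdot)\ge\alpha\nu$ for all $z\in\mathcal K_M=\{1,\dots,M\}\times[1/M,M]$.
\end{prop}

\begin{proof}
Choose $k\ge M$ with $a_k>0$, and numbers $h_k^*<u<v<h_{k+1}^*$. Put $\bar h=M\vee h^*_{k+1}$ and $I=[\phi_1(1/M,1),\bar h]$. Take $S$ so large that $\phi_k(x,S)<u$ and $\phi_{k+1}(x,S)>v$ for all $x\in I$, and define
\[
g_x(s)=\phi_{k+1}\bigl(\phi_k(x,s),S-s\bigr),\qquad x\in I,\ s\in[0,S].
\]
Since $g_x(0)>v$ and $g_x(S)<u$, the range of $g_x$ contains $[u,v]$. The map $(x,s)\mapsto g_x(s)$ is $C^1$ on a compact set, so all the $g_x$ are $L$-Lipschitz for a single constant $L$. A Borel set $A\subset[u,v]$ is the image of $g_x^{-1}(A)$ under $g_x$, and an $L$-Lipschitz map multiplies Lebesgue measure by at most $L$. Hence
\begin{equation}\label{lip}
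|g_x^{-1}(A)|\ge|A|/L .
\end{equation}

Let $T=1+S$ and $z=(n,h)\in\mathcal K_M$. Consider the prey paths made of $k-n$ births during $(0,1)$, one birth at a time $1+s\in(1,T)$, and no other jump. By \eqref{comp}, along such a path $H\le\bar h$ and $x=H_1\in I$. The value $x$ does not depend on $s$, and $Z_T=(k+1,g_x(s))$. By \eqref{density}, the density of the path is at least
\[
p_0=(b\wedge1)^k\exp\bigl(-T\,[\,b(k+1)+q(k+1,\bar h)\,]\bigr).
\]
Integrate over $s$ using \eqref{lip}, and then over the first $k-n$ birth times, which fill a simplex of volume $1/(k-n)!$. We obtain
\[
P_T(z,\{k+1\}\times A)\ge\frac{p_0}{L\,k!}\,|A| .
\]
So we can take for $\nu$ the uniform law on $\{k+1\}\times[u,v]$.
\end{proof}

\subsection{An explicit Lyapunov function}
Large populations are controlled by $V(n,h)=n+h/r$. The predation terms in $\A V$ cancel when $n\ge2$, so for suitable $K_0,\eta>0$,
\begin{equation}\label{V}
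\A V\le bn-cn^2+c+Bh-\frac Crh^2\le K_0-\eta V^2 .
\end{equation}
To control small predator densities we would like to use $h^{-\theta}$, but this function increases along the flow when $a_n<0$. The following correction replaces $a_n$ by almost its mean $\Lambda$.

\begin{lem}\label{lem:G}
For every $\lambda<\Lambda$ there are a finitely supported function $G:\N^*\to\R_+$ and a constant $\kappa\ge0$ such that
\[
\A G(n,h)\le a_n-\lambda+\kappa h\qquad\text{for all }(n,h)\in E.
\]
\end{lem}

\begin{proof}
The sums $S_n=\sum_{k=1}^n(\lambda-a_k)\mu_k$, with $S_0=0$, tend to $\lambda-\Lambda<0$. Let $m$ be the first index with $S_m<0$. Then $a_m>\lambda$. Define
\[
G(n)=\sum_{n\le k<m}\frac{S_k}{bk\mu_k}\ge0,
\]
which vanishes for $n\ge m$. The balance relation in \eqref{mu} gives
\[
\mu_n\,\A G(n,0)=S_{n-1}\un_{n\le m}-S_n\un_{n<m}.
\]
For $n<m$ this equals $S_{n-1}-S_n=(a_n-\lambda)\mu_n$. For $n=m$ it is at most that quantity, because $S_m<0$. For $n>m$ it is zero, while $a_n>\lambda$. Thus $\A G(n,0)\le a_n-\lambda$ for all $n$. Finally,
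\[
\A G(n,h)-\A G(n,0)=Bhn\bigl(G(n-1)-G(n)\bigr)\un_{n\ge2}\le Bm\|G\|_\infty\,h.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:drift}
Assume $\Lambda>0$, and let $G$ be given by Lemma \ref{lem:G} with $\lambda=\Lambda/2$. For every small enough $\theta>0$ there are $\gamma,K>0$ such that the function
\[
U=V+W,\qquad W(n,h)=h^{-\theta}\bigl(1+\theta G(n)\bigr),
\]
satisfies $\A U\le\gamma(K-U)$ on $E_+$.
\end{prop}

\begin{proof}
Take $\theta\in(0,1]$ with $\theta D\|G\|_\infty\le\lambda/2$, and put $\kappa'=\kappa+C(1+\|G\|_\infty)$. Using the lemma and $-a_n\le D$,
\[
\A W=\theta h^{-\theta}\bigl[(Ch-a_n)(1+\theta G)+\A G\bigr]\le\theta h^{-\theta}\bigl[-\lambda/2+\kappa'h\bigr].
\]
Since $h^{1-\theta}\le1+h\le(1+r)V$, this gives
\[
\A W\le-\gamma W+\kappa'(1+r)V,\qquad\text{with }\gamma=\frac{\theta\lambda}{2(1+\|G\|_\infty)}.
\]
Adding \eqref{V}, we get $\A U+\gamma U\le K_0+(\gamma+\kappa'(1+r))V-\eta V^2$, which is bounded above.
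\end{proof}

\subsection{Exponential ergodicity}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
We apply Theorem \ref{harris} on $E_+$ with the function $U$ of Proposition \ref{prop:drift}. Condition (a) is \eqref{dynkin} for $f=e^{\gamma t}U$ and $\psi(t)=\gamma Ke^{\gamma t}$. The function $U$ is bounded above and below by positive multiples of $n+h+h^{-\theta}$. Hence $\{U\le4K\}$ is contained in some $\mathcal K_M$, and Proposition \ref{prop:min} gives (b). This proves existence, uniqueness and \eqref{main}. For $z\in E'$, we obtain $\pi(E')=\lim_{t\to\infty}P_t(z,E')=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $rB>D$, then $\Lambda\ge a_1>0$ and $h^{-\theta}\le(h_1^*)^{-\theta}$ on $E'$. So \eqref{main} implies \eqref{printed}, and \eqref{printed} determines $\pi$.

If $rB\le D$, then $E'=E_+$, and \eqref{printed} would force $\pi(E_+)=1$. Start from $(1,h)$ and let $h\to0$ with $t$ fixed. Then $H_t\le h\exp\int_0^ta_{\Nh_s}ds\to0$ almost surely, since $\Nh$ does not depend on $h$. So \eqref{printed} gives $\pi(\N^*\times(y,\infty))\le R\rho^t$ for all $y>0$ and $t\ge0$. Hence $\pi(E_+)=0$, a contradiction.
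\end{proof}

\begin{rem}
To prove \eqref{printed} alone, Lemma \ref{lem:G} and Proposition \ref{prop:drift} are not needed. When $rB>D$, Theorem \ref{harris} applies on $E'$ with $U=V$, by \eqref{V} and Proposition \ref{prop:min}.
\end{rem}

\begin{rem}\label{rem:unif}
The total variation bound can be made uniform over large populations. By \eqref{V},
\[
(\partial_t+\A)(t^2V)\le2tV-\eta t^2V^2+K_0t^2\le\eta^{-1}+K_0t^2,
\]
so $P_1V\le\eta^{-1}+K_0$ by \eqref{dynkin}. By \eqref{inverse}, $1/H_1\le e^D(1/h+C)$. Thus $P_1U$ is at most a constant times $1+h^{-\theta}$. When $\Lambda>0$, the Markov property at time $1$ and \eqref{main} give, for some $R'<\infty$,
\[
\|P_t(z,\cdot)-\pi\|_{TV}\le R'\rho^t(1+h^{-\theta}),\qquad z=(n,h)\in E_+,\ t\ge0.
\]
In particular, when $rB>D$ the factor $n+h/r$ in \eqref{printed} can be dropped.
\end{rem}

\subsection{Extinction}\label{sec:ext}
This part is not used for ergodicity. It relies on two classical laws of large numbers. For an irreducible positive recurrent Markov chain, the time averages of an integrable function converge almost surely to its stationary mean \cite[Chapter 8]{bremaud}. A locally square integrable martingale whose bracket is almost surely $O(t)$ is almost surely $o(t)$ \cite{liptser}.

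\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
All estimates below hold almost surely. Put $Y_t=\int_0^tH_s\,ds$. By \eqref{ode} and $N\le\Nh$,
\begin{equation}\label{ext}
H_te^{CY_t}=h\exp\int_0^ta_{N_s}ds\le h\exp\int_0^ta_{\Nh_s}ds=e^{\Lambda t+o(t)} .
\end{equation}
The left-hand side is the derivative of $e^{CY_t}/C$. As $\Lambda\le0$, integration gives $Y_t=o(t)$. An invariant probability measure $\pi$ on $E_+$ would then satisfy
\[
\int(h\wedge1)\,d\pi=\E_\pi\Bigl[\frac1t\int_0^t(H_s\wedge1)\,ds\Bigr]\longrightarrow0,
\]
which is impossible.

For $\lambda<\Lambda$, take $G$ from Lemma \ref{lem:G}. Since $G$ has finite support, the local martingale $G(N_t)-\int_0^t\A G(Z_s)ds$ has bracket $O(t+Y_t)=O(t)$. Hence $\int_0^t\A G(Z_s)ds=o(t)$, and the lemma gives $\int_0^ta_{N_s}ds\ge\lambda t+o(t)$. Letting $\lambda\uparrow\Lambda$ along a sequence and using \eqref{ext}, we find $t^{-1}\int_0^ta_{N_s}ds\to\Lambda$, and then $t^{-1}\log H_t\to\Lambda$. It also follows that $\int_0^t(\Nh_s-N_s+H_s)\,ds=o(t)$. So the empirical measures of $Z$ have the same weak limit as those of $(\Nh,0)$, which is $\mu\otimes\delta_0$.
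\end{proof}

\section{Fast predators}\label{sec:av}
Scheff\'e's lemma \cite{scheffe} states that if probability densities converge almost everywhere to a probability density, then they converge in $L^1$. We apply it to \eqref{density}.

\begin{proof}[Proof of Theorem \ref{thm:av}]
We work along an arbitrary sequence $\eps\to0$. Suppose first that $Z_0^\eps=(n,h_\eps)$ is deterministic, with $h_\eps\to h>0$. Fix a prey path $\omega$, put $s_0=0$ and $s_{j+1}=T$, and let $H^{\eps,\omega}$ be the accelerated predator density along $\omega$. By \eqref{comp} after a change of time, and because $h_1^*>0$, this density stays in a compact subset of $(0,\infty)$ that does not depend on $\eps$. For $t\in(s_i,s_{i+1}]$ we therefore have
\[
H_t^{\eps,\omega}=\phi_{n_i}\bigl(H^{\eps,\omega}_{s_i},(t-s_i)/\eps\bigr)\longrightarrow h^*_{n_i}=:y^\omega_t .
\]
By bounded convergence, for every $\omega$,
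\[
p^\eps(\omega):=p(\omega,H^{\eps,\omega})\to p(\omega,y^\omega)=:\bar p(\omega),\qquad
\Delta^\eps(\omega):=\int_0^T|H_t^{\eps,\omega}-h^*_{\omega_t}|\,dt\to0 .
\]
Here $p^\eps$ and $\bar p$ are the densities of the paths of $N^\eps$ and $\Nb$. Both have mass one, since neither process explodes. Scheff\'e's lemma gives $\int|p^\eps-\bar p|\,d\omega\to0$, which is the convergence in total variation. Moreover,
\[
\E\bigl[\Delta^\eps(N^\eps)\wedge1\bigr]\le\int|p^\eps-\bar p|\,d\omega+\int(\Delta^\eps\wedge1)\,\bar p\,d\omega\longrightarrow0 .
\]

For random initial conditions, Skorokhod's representation lets us assume that $Z_0^\eps$ converges almost surely. Then $N_0^\eps=\Nb_0$ eventually, and both conclusions follow by conditioning and dominated convergence.

Finally, the pair $(N^\eps,dt\,\delta_{h^*_{N^\eps_t}})$ is a fixed function of $N^\eps$, so it converges in law to $(\Nb,\Gamma)$. The bounded Lipschitz distance between its second component and $\Gamma^\eps$ is at most $\Delta^\eps(N^\eps)$, which tends to $0$ in probability. Hence $(N^\eps,\Gamma^\eps)$ has the same limit.
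\end{proof}

\section{Discussion}\label{sec:disc}
The parameters fall into three regimes. If $rB>D$, a single prey sustains the predators, and convergence to equilibrium is uniform on $E'$. If $rB\le D<rB\sum_nn\mu_n$, the predators decline when prey are scarce but grow on average when they are themselves rare. Convergence is still exponential, but the prefactor has to blow up as $h\to0$, because a small population needs time to invade. If $D\ge rB\sum_nn\mu_n$, the predators vanish in time average, and exponentially fast when the inequality is strict.

The constants can be traced through the proof, but the minorization is crude and we do not expect the resulting rate to be sharp. In the last regime we have described time averages of the community and not its law at a fixed large time. General criteria for convergence in law under almost sure extinction are given in \cite{bht}.

\end{document}
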